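\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\U{{\bf U}}
\def\hb{\hfill\vrule height0.18cm width0.14cm}

\title{Reflected Morse inequalities and non-hyperbolic closed geodesics
on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Duan, Long and Wang. Let $(M,F)$ be a compact
simply connected bumpy Finsler manifold with $H^*(M;\Q)\cong T_{d,n+1}(x)$ and $d$ even. If it has
only finitely many prime closed geodesics, none of index zero, then at least $\frac{dn(n+1)}{2}$ of
them are non-hyperbolic and have odd Morse index. The main point is that the Morse inequalities,
reflected about a common index jump, yield a second family of inequalities in which the number of
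prime closed geodesics appears explicitly. One inequality from each family then gives the theorem.
The only results quoted in the proof are Bott's formula, the Morse inequalities and the Poincar\'e
series of the loop space. The companion theorem for odd-dimensional spheres follows in the same way.
\end{abstract}

\section{Introduction and main results}

The common index jump theorem of Long and Zhu \cite{LoZ} underlies many multiplicity results for
closed orbits. Given orbits $c_1,\ldots,c_q$ of positive mean index, it provides integers
$N,m_1,\ldots,m_q$ such that the iterates close to $c_k^{2m_k}$ have indices close to $2N$ for
all $k$ at once. In \cite{DLW}, Duan, Long and Wang sharpened it to exact formulae for the indices
of $c_k^{2m_k\pm l}$ and of the {\it central iterate} $c_k^{2m_k}$, and deduced a sharp lower bound
for the number of closed geodesics. The aim of this paper is a short proof of that bound, in which
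the index of the central iterate is never computed.

By the work of Gromoll and Meyer \cite{GrM} and of Vigu\'e-Poirrier and Sullivan \cite{ViS}, a
compact simply connected Finsler manifold $(M,F)$ can have finitely many prime closed geodesics
only if
\begin{equation}\label{coh}
H^*(M;\Q)\cong T_{d,n+1}(x)=\Q[x]/(x^{n+1}),\qquad \deg x=d\ge 2,\quad n\ge 1.
\end{equation}
Here $\dim M=dn$, and $n=1$ if $d$ is odd. Throughout we put
\begin{equation}\label{rD}
D=d(n+1)-2,\qquad
r=\begin{cases}\frac{dn(n+1)}{2}, & d\ \text{even},\\ d+1, & d\ \text{odd}.\end{cases}
\end{equation}
Katok's metrics \cite{Kat}, \cite{Zil} on the simply connected compact rank one symmetric spaces
have exactly $r$ prime closed geodesics. Anosov \cite{Ano} conjectured that on spheres there can be
no fewer. Bangert and Long \cite{BaL} confirmed this for $S^2$, and Wang \cite{Wan} for bumpy
spheres under a curvature pinching condition.

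We identify closed geodesics which differ by a shift of the parameter, and write $c^m(t)=c(mt)$.
A closed geodesic is {\it prime} if it is not of the form $c^m$ with $m\ge2$. Its Morse index is
denoted by $i(c)$ and its linearized Poincar\'e map by $P_c$. It is {\it hyperbolic} if $P_c$ has
no eigenvalue on the unit circle $\U$. The metric is {\it bumpy} if no $P_c$ has a root of unity
as an eigenvalue. The following is the main theorem of \cite{DLW}.

\medskip

{\bf Theorem 1.1.} (Theorem 1.1 of \cite{DLW}) {\it Let $F$ be a bumpy Finsler metric on a compact
simply connected manifold $M$ which satisfies (\ref{coh}) with $d$ even. Suppose that $F$ has
finitely many prime closed geodesics and that each of them has positive Morse index. Then at least
$\frac{dn(n+1)}{2}$ of them are non-hyperbolic and, together with all their iterates, have odd
Morse index.}

\medskip

The metric is assumed irreversible in \cite{DLW}. With the above way of counting, this assumption
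is not needed.

The proof in \cite{DLW} finds half of the geodesics among those whose central iterate has index
above $2N$. For the other half it constructs a second jump, attached to the opposite vertex of a
cube, at which all the differences $i(c_k^{2m_k})-2N$ change sign. Ginzburg, G\"urel and Macarini
\cite{GGM} extended the theorem to Reeb flows on prequantization bundles. Recently Abreu and
Macarini \cite{AbM} treated a much larger class of contact manifolds under weaker index hypotheses.
These proofs also rest on a matched pair of jumps (Theorem 4.1 of \cite{GGM}, Theorem 4 of
\cite{AbM}), combined with the mean index identity.

Our proof has three steps. Let $q_o$ and $q_e$ be the numbers of prime closed geodesics all of
whose iterates have odd, respectively even, index. Let
$X(p)=\sum_{j\le p}(-1)^j(M_j-b_j)$, where $M_j$ and $b_j$ are the Morse type numbers and the
Betti numbers. The Morse inequalities say that $(-1)^pX(p)\ge0$.

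{\bf Step 1.} Fix a large $p$ and take a jump with $N$ much larger than $p$. The involution
$l\mapsto 2m_k-l$ matches the iterates of index $\le p$ with those below $c_k^{2m_k}$ of index
$\ge 2N-p$. The Betti numbers have a similar symmetry. Counting gives
$$ X(p)+X(2N-1-p)=q_o-q_e-r. $$
The central iterates have index larger than both $p$ and $2N-1-p$, so they play no role.

{\bf Step 2.} The Morse inequality in degree $2N-1-p$ now gives $X(p)\le q_o-q_e-r$ for
{\it every} large odd $p$.

{\bf Step 3.} At any large jump we have $M_{2N}\le q_e$, because no index is zero. Hence
$$ 0\le X(2N)=X(2N-1)+M_{2N}\le q_o-r. $$

Thus jumps are used twice, but no matching between them is required, and the pigeonhole principle
supplies them. We need no opposite vertex, no symplectic normal forms or splitting numbers, and no
classification of the geodesics by the position of their central iterates. The mean index identity
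is a by-product of Step 1. The same inequalities give the result for odd $d$.

\medskip

{\bf Theorem 1.2.} (Theorem 1.5 of \cite{DLW}) {\it Let $F$ be a bumpy Finsler metric on $S^d$,
where $d\ge3$ is odd. Suppose that $F$ has finitely many prime closed geodesics and that each of
them has Morse index at least $2$. Then at least $d+1$ of them have even Morse index, and at least
$d-1$ of those are non-hyperbolic.}

\medskip

{\bf Remark 1.3.} The index recurrence in Section 3 is known, and is proved here to keep the paper
self-contained. It is due to \cite{LoZ} and \cite{DLW}, see also \cite{GuK}. The Diophantine
argument for it goes back to \cite{LoZ}, and direct proofs are given in Section 5 of \cite{GiG}
and in \cite{FaZ}. Truncating the Morse inequalities at a jump is the method of \cite{Wan} and
\cite{DLW}, and a reflection symmetry of the Betti numbers is also used in \cite{AbM}. What we have
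not seen in earlier work is Proposition 4.1, which consists of Steps 1 and 2, and its use in place
of the opposite jump.

\medskip

The proof of Theorem 1.1 occupies Sections 2, 3.1 and 4.1. In Section 3.2, which is not used
elsewhere, we also prove the enhanced common index jump theorem of \cite{DLW} for arbitrary
symplectic paths. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The integer part of $a\in\R$
is $[a]$, and $\{a\}=a-[a]$.

\section{Indices and Morse inequalities for closed geodesics}

In this section $(M,F)$ is a compact simply connected bumpy Finsler manifold satisfying
(\ref{coh}). We quote three classical results, Theorems 2.1, 2.3 and 2.4.

\medskip

{\bf Theorem 2.1.} (Theorems A and C of \cite{Bot}; for Finsler metrics see Chapter 4 of
\cite{Rad2} and Section 3 of \cite{Rad3}) {\it For each closed geodesic $c$ there is a function
$I_c:\U\to\N_0$, locally constant away from the eigenvalues of $P_c$, such that
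$I_c(\bar z)=I_c(z)$ and}
$$ i(c^m)=\sum_{z^m=1}I_c(z),\qquad \forall\ m\in\N. $$

Put $\psi(x)=2\{x\}-1$. This function has period $1$ and satisfies $|\psi|\le1$. On
$\R\setminus\Z$ it is continuous and odd.

\medskip

{\bf Lemma 2.2.} {\it For each closed geodesic $c$ there are finitely many irrational numbers
$\theta_j$ and integers $s_j$ such that
\begin{equation}\label{iter}
i(c^m)=m\,\hat i(c)+\sum_j s_j\,\psi(m\theta_j),\qquad \forall\ m\in\N,
\end{equation}
where $\hat i(c)=\lim_{m\to\infty}i(c^m)/m$ is the mean index. Moreover:

(i) $i(c^m)\ge i(c)$, and $\hat i(c)>0$ if $i(c)>0$;

(ii) the parity of $i(c^m)$ depends only on the parity of $m$;

(iii) $i(c^m)=m\,i(c)$ if $c$ is hyperbolic.}

\medskip

{\bf Proof.} Write the eigenvalues of $P_c$ on $\U$ as $e^{\pm2\pi\sqrt{-1}\theta_j}$ with
$0<\theta_j<\frac12$. The $\theta_j$ are irrational since $F$ is bumpy. By Theorem 2.1 there are
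integers $s_j$ such that, for $t\in[0,1)$ different from all $\theta_j$ and $1-\theta_j$,
$$ I_c(e^{2\pi\sqrt{-1}t})=i(c)+\sum_j s_j\,{\bf 1}_{(\theta_j,1-\theta_j)}(t). $$
The interval $(\theta_j,1-\theta_j)$ contains exactly
$m-1-2[m\theta_j]=m(1-2\theta_j)+\psi(m\theta_j)$ points of $\frac1m\Z$. Summing over these points
gives (\ref{iter}) with $\hat i(c)=\int_0^1I_c(e^{2\pi\sqrt{-1}t})\,dt$, and also (ii). Part (i)
holds because $I_c\ge0$ everywhere and $I_c=i(c)$ near $1$. In case (iii) there are no $\theta_j$.
\hb

\medskip

For a prime $c$, the iterate $c^m$ is called {\it good} if $i(c^m)-i(c)$ is even. By (ii) there
are three possibilities, and to each we attach Rademacher's weight $\gamma_c$ from \cite{Rad1}.
\begin{itemize}
\item $c$ has {\it even type}: all $i(c^m)$ are even, all iterates are good, and $\gamma_c=1$.
\item $c$ has {\it odd type}: all $i(c^m)$ are odd, all iterates are good, and $\gamma_c=-1$.
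\item $c$ is {\it alternating}: $c^m$ is good exactly for odd $m$, and
$\gamma_c=\frac12(-1)^{i(c)}$.
\end{itemize}
By (iii), {\it a geodesic of odd type is not hyperbolic}.

Let $\Lambda$ be the free loop space of $M$, let $\Lambda^0$ be the set of constant loops, and put
$b_j=\dim H_j(\Lambda/S^1,\Lambda^0/S^1;\Q)$. Let $M_j$ be the number of good iterates of index
$j$ of all the prime closed geodesics.

\medskip

{\bf Theorem 2.3.} (Morse inequalities; Section 2 of \cite{Rad1}, Satz 6.11 of \cite{Rad2},
Theorem I.4.3 of \cite{Cha}) {\it Suppose that there are finitely many prime closed geodesics, all
of positive mean index, and put $X(p)=\sum_{j=0}^p(-1)^j(M_j-b_j)$. Then}
\begin{equation}\label{morse}
(-1)^pX(p)\ge0,\qquad\forall\ p\in\N_0.
\end{equation}

{\bf Theorem 2.4.} (Theorem 2.4 and Remark 2.5 of \cite{Rad1}) {\it The Poincar\'e series is}
$$ \sum_jb_jt^j=\begin{cases}
\displaystyle t^{d-1}\Big(\frac1{1-t^2}+\frac{t^D}{1-t^D}\Big)\frac{1-t^{dn}}{1-t^d},
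 & d\ \text{even},\\[3mm]
\displaystyle t^{d-1}\Big(\frac1{1-t^2}+\frac{t^{d-1}}{1-t^{d-1}}\Big), & d\ \text{odd}.
\end{cases} $$

In particular the $b_j$ are bounded, and $b_j=0$ whenever $j\equiv d\pmod 2$.

\medskip

{\bf Lemma 2.5.} {\it If $p,p'\ge dn$ are integers and $D$ divides $p+p'+1$, then}
\begin{equation}\label{betti}
\sum_{j\le p}b_j+\sum_{j\le p'}b_j=r\Big(\frac{p+p'+1}{D}-1\Big).
\end{equation}

{\bf Proof.} Adding the two fractions in Theorem 2.4 gives
$\sum_jb_jt^j=R(t)\sum_{m\ge1}t^{mD}$, where
$$ R(t)=t^{1-dn}\,\frac{1-t^{D+2}}{1-t^2}\,\frac{1-t^{dn}}{1-t^d}\quad(d\text{ even}),\qquad
   R(t)=t^{1-d}\,\frac{1-t^{d+1}}{1-t^2}\,(1+t^{d-1})\quad(d\text{ odd}). $$
In both cases $R$ is a sum of $r$ monomials $t^{e_1},\ldots,t^{e_r}$ with $|e_\alpha|<dn$, and
$R(t^{-1})=R(t)$. Therefore
$$ \sum_{j\le p}b_j=\sum_{\alpha=1}^r\Big[\frac{p-e_\alpha}{D}\Big],\qquad
   \sum_{j\le p'}b_j=\sum_{\alpha=1}^r\Big[\frac{p'+e_\alpha}{D}\Big]. $$
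Now use that $[x/D]+[y/D]=h-1$ for integers $x,y,h$ with $x+y+1=hD$. \hb

\section{Common index jumps}

\subsection{Closed geodesics of a bumpy metric}

Let $c_1,\ldots,c_q$ be closed geodesics of a bumpy metric with mean indices $\hat i_k>0$. Denote
the data of $c_k$ in (\ref{iter}) by $\theta_{kj}$ and $s_{kj}$. With $C=\max_k\sum_j|s_{kj}|$ we
have
\begin{equation}\label{bound}
|i(c_k^m)-m\,\hat i_k|\le C,\qquad\forall\ m\in\N.
\end{equation}

Let $v$ be the point of a torus whose coordinates are all the numbers $1/\hat i_k$ and
$\theta_{kj}/\hat i_k$ modulo $1$. By compactness, the sequence $(hDv)_{h\in\N}$ has a convergent
subsequence, and we may assume that the gaps between its indices tend to infinity. Differences of
consecutive terms give a sequence of multiples $N$ of $D$ with $N\to\infty$ and $Nv\to0$. Let $m_k$
be an integer nearest to $N/\hat i_k$. Along this sequence
\begin{equation}\label{jump}
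m_k\hat i_k-N\to0\ \text{ in }\R,\qquad m_k\theta_{kj}\to0\ \text{ in }\R/\Z.
\end{equation}
After discarding finitely many terms, we have $m_k\ge1$ and
\begin{equation}\label{near}
|2m_k\hat i_k-2N|<1.
\end{equation}
We fix this sequence of tuples $(N,m_1,\ldots,m_q)$ and call its members {\it jumps}. The phrase
``for large jumps'' means ``for all but finitely many jumps''.

\medskip

{\bf Lemma 3.1.} {\it Fix $p\in\N_0$. For large jumps the following holds for every $k$, every
$l\in\N$ and each sign with $2m_k\pm l\ge1$. The two integers
$$ \pm\big(i(c_k^{2m_k\pm l})-2N\big)\qquad\text{and}\qquad i(c_k^l) $$
are either equal or both greater than $p$.}

\medskip

{\bf Proof.} If $l\,\hat i_k>p+C+1$, both are greater than $p$ by (\ref{bound}) and (\ref{near}).
This leaves finitely many pairs $(k,l)$. For each of them $l\theta_{kj}\notin\Z$, so
$\psi((2m_k\pm l)\theta_{kj})\to\pm\psi(l\theta_{kj})$ by (\ref{jump}). Hence, by (\ref{iter}) and
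(\ref{jump}),
$$ i(c_k^{2m_k\pm l})-2N\ \longrightarrow\
   \pm\Big(l\,\hat i_k+\sum_js_{kj}\psi(l\theta_{kj})\Big)=\pm\,i(c_k^l). $$
A convergent sequence of integers is eventually equal to its limit. \hb

\subsection{General symplectic paths}

The same passage to the limit proves the enhanced common index jump theorem in full. This
subsection is not needed for Theorems 1.1 and 1.2.

Let $\Phi_1,\ldots,\Phi_q$ be symplectic paths starting at the identity, with end matrices $A_k$
and mean indices $\hat i_k$. Let $i_k(m)$ and $\nu_k(m)$ be the Maslov-type index and the nullity
of the $m$-th iterate of $\Phi_k$. In terms of the splitting numbers of \cite{Lon}, put
$S_k=S^+_{A_k}(1)$ and $\sigma_k(\theta)=S^-_{A_k}(e^{2\pi\sqrt{-1}\theta})$ for $0<\theta<1$. The
latter vanishes unless $e^{2\pi\sqrt{-1}\theta}$ is an eigenvalue of $A_k$. Put
$C_k=\sum_\theta\sigma_k(\theta)$. The iteration formulae (Theorem 2.1 and Corollary 2.1 of
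\cite{LoZ}, Chapter 9 of \cite{Lon}) can be written as
\begin{equation}\label{long}
i_k(m)=m\,\hat i_k+2\sum_\theta\sigma_k(\theta)\{-m\theta\}-S_k-C_k,\qquad
\nu_k(m)=\sum_{z^m=1}\dim_\C\ker(A_k-zI).
\end{equation}

{\bf Theorem 3.2.} (Theorem 3.5 of \cite{DLW}) {\it Suppose that all $\hat i_k>0$, and fix
$\bar m\in\N$ and $\epsilon\in(0,\frac12)$. There are infinitely many
$(N,m_1,\ldots,m_q)\in\N^{q+1}$ such that for all $k$ and $1\le l\le\bar m$,
\begin{align*}
i_k(2m_k+l)&=2N+i_k(l),\\
i_k(2m_k-l)&=2N-i_k(l)-2(S_k+Q_k(l)), & Q_k(l)&=\textstyle\sum_{l\theta\in\Z}\sigma_k(\theta),\\
i_k(2m_k)&=2N-(S_k+C_k-2\Delta_k), &
\Delta_k&=\textstyle\sum_{0<\{2m_k\theta\}<\epsilon}\sigma_k(\theta).
\end{align*}
Moreover $\nu_k(2m_k\pm l)=\nu_k(l)$ for every $l\in\N$ with $2m_k\pm l\ge1$. This number equals
$\nu_k(1)$ if $l$ is less than the order of every root of unity $z\ne1$ in the spectrum of $A_k$.}

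\medskip

{\bf Proof.} Construct a sequence satisfying (\ref{jump}) as above, taking for the $\theta_{kj}$
all $\theta\in(0,1)$ such that $e^{2\pi\sqrt{-1}\theta}$ is an eigenvalue of $A_k$. If such a
$\theta$ is rational, then $m_k\theta$ tends to $0$ in a finite subgroup of $\R/\Z$, so eventually
$m_k\theta\in\Z$. By (\ref{long}) this gives the assertions on $\nu_k$. It also shows that
$\{-(2m_k\pm l)\theta\}\to\{\mp l\theta\}$ for rational $\theta$, and for irrational $\theta$ the
same holds by continuity. So by (\ref{long}), $i_k(2m_k+l)-2N\to i_k(l)$, and
$$ i_k(2m_k-l)-2N+i_k(l)\to
   2\sum_\theta\sigma_k(\theta)\big(\{l\theta\}+\{-l\theta\}-1\big)-2S_k=-2(Q_k(l)+S_k). $$
Finally, $\{-2m_k\theta\}$ equals $1+o(1)$ when $0<\{2m_k\theta\}<\epsilon$, and $o(1)$ otherwise.
Hence $i_k(2m_k)-2N-2\Delta_k\to-S_k-C_k$. All three sequences consist of integers, so they are
eventually equal to their limits. \hb

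\section{Counting closed geodesics}

Let $(M,F)$ be as in Section 2. Suppose that its prime closed geodesics are $c_1,\ldots,c_q$ and
that $i(c_k)>0$ for all $k$. By Lemma 2.2(i) all the mean indices $\hat i_k$ are positive, so
Theorem 2.3 and Section 3.1 apply. Let $q_o$ and $q_e$ be the numbers of $c_k$ of odd and of even
type, write $\gamma_k=\gamma_{c_k}$, and put
$$ \delta=q_o-q_e-(-1)^dr. $$

\subsection{Proof of Theorem 1.1}

{\bf Proposition 4.1.} (Reflected Morse inequalities) {\it Fix an integer $p\ge\max\{C,dn\}$. Then
\begin{equation}\label{refl}
X(p)+X(2N-1-p)=\delta
\end{equation}
for large jumps. Consequently}
\begin{equation}\label{dual}
(-1)^p\big(X(p)-\delta\big)\ge0.
\end{equation}

{\bf Proof.} Put $p'=2N-1-p$. Take the jump so large that $p'\ge p$ and that Lemma 3.1 holds for
$p$. Fix $k$. If $m\ge2m_k$, then (\ref{bound}) and (\ref{near}) give
$$ i(c_k^m)>2N-1-C\ge p'\ge p. $$
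If $1\le l<2m_k$, then Lemma 3.1 gives
$$ i(c_k^l)\le p\iff 2N-i(c_k^{2m_k-l})\le p\iff i(c_k^{2m_k-l})>p'. $$
Also $c_k^l$ is good if and only if $c_k^{2m_k-l}$ is good. Therefore
$$ {}^\#\{m\mid c_k^m\text{ good},\ i(c_k^m)\le p\}
  +{}^\#\{m\mid c_k^m\text{ good},\ i(c_k^m)\le p'\}
  ={}^\#\{m<2m_k\mid c_k^m\text{ good}\}. $$
The right hand side is $m_k$ if $c_k$ is alternating, and $2m_k-1$ otherwise. Multiplying by
$(-1)^{i(c_k)}$ and summing over $k$, we obtain
$$ \sum_{j\le p}(-1)^jM_j+\sum_{j\le p'}(-1)^jM_j=\sum_{k=1}^q2m_k\gamma_k+q_o-q_e. $$
Every non-zero $b_j$ enters $X$ with the sign $(-1)^d$. So Lemma 2.5 and (\ref{jump}) give, as
$N\to\infty$,
\begin{equation}\label{kappa}
X(p)+X(p')-\delta=\sum_{k=1}^q2m_k\gamma_k+(-1)^d\frac{2Nr}{D}=2N\kappa+o(1),
\end{equation}
where $\kappa=\sum_k\gamma_k/\hat i_k+(-1)^dr/D$.

The function $X$ is bounded. Indeed, $X(j-1)X(j)\le0$ by (\ref{morse}), so that
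$|X(j)|\le|X(j)-X(j-1)|=|M_j-b_j|$, and the $M_j$ are bounded by (\ref{bound}). Hence (\ref{kappa})
forces $\kappa=0$, which is Rademacher's mean index identity \cite{Rad1}. The left hand side of
(\ref{kappa}) is then an integer tending to $0$, and (\ref{refl}) follows. Finally,
$(-1)^p(X(p)-\delta)=(-1)^{p'}X(p')\ge0$ by (\ref{morse}). \hb

\medskip

Note that (\ref{dual}) no longer involves a jump. It holds for every $p\ge\max\{C,dn\}$.

\medskip

{\bf Proof of Theorem 1.1.} Take a large jump. By Lemma 2.2(i), $i(c_k^l)>0$ for all $k$ and $l$.
So Lemma 3.1 with $p=0$ shows that $i(c_k^m)\ne2N$ for $m\ne2m_k$. If $c_k^{2m_k}$ is good and has
index $2N$, then $c_k$ has even type. Hence $M_{2N}\le q_e$.

Since $d$ is even, $b_{2N}=0$ and $\delta=q_o-q_e-r$. By (\ref{morse}) in degree $2N$ and
(\ref{dual}) in degree $2N-1$,
$$ 0\le X(2N)=X(2N-1)+M_{2N}\le\delta+q_e=q_o-r. $$
Thus at least $r=\frac{dn(n+1)}{2}$ prime closed geodesics have odd type. They are non-hyperbolic
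by Lemma 2.2(iii). \hb

\subsection{Proof of Theorem 1.2}

Now $d$ is odd, so $\delta=q_o-q_e+d+1$. By Theorem 2.4, $b_j=0$ for odd $j$, and $b_j\le2$ for
all $j$. Let $h$ be the number of hyperbolic $c_k$ of even type, and take a large jump.

All iterates have index at least $2$. By Lemma 3.1 with $p=1$, only the iterates $c_k^{2m_k}$ can
have index $2N\pm1$. If such an iterate is good, then $c_k$ has odd type. Hence
$$ M_{2N-1}+M_{2N+1}\le q_o. $$
If $c_k$ is hyperbolic, then $i(c_k^{2m_k})=2m_k\hat i_k$, and this integer equals $2N$ by
(\ref{near}). Hence $M_{2N}\ge h$.

We have $X(2N+1)\le0$ by (\ref{morse}), while $X(2N)\ge\delta$ and $X(2N-2)\ge\delta$ by
(\ref{dual}). Therefore
\begin{align*}
\delta&\le X(2N)-X(2N+1)=M_{2N+1}\le q_o,\\
\delta&\le X(2N-2)-X(2N+1)=M_{2N-1}+M_{2N+1}-M_{2N}+b_{2N}\le q_o-h+2.
\end{align*}
The first line says $q_e\ge d+1$, and the second says $q_e-h\ge d-1$. \hb

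\end{document}
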